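\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[defn]{Example}

\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\git}{/\!\!/}
\newcommand{\env}{\mathbin{\text{\rotatebox[origin=c]{70}{$\approx$}}}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmss}{\mathrm{ss}}
\newcommand{\nss}{\mathrm{nss}}
\newcommand{\fg}{\mathrm{ss,fg}}
\newcommand{\Ufg}{\mathrm{ss},U\text{-}\mathrm{fg}}
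\newcommand{\cs}{\overline{\mathrm{s}}}
\newcommand{\css}{\overline{\mathrm{ss}}}

\title{A short proof of the reductive envelope theorem by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the main theorem of B\'erczi, Doran, Hawes
and Kirwan on linearised actions of an arbitrary linear algebraic group in
characteristic zero: the stable locus has a geometric quotient, and this lies,
together with an inner enveloping quotient, as an open subset in the GIT
quotient of any reductive envelope. The comparison of intrinsic stability with
Mumford's stability, which previously needed properness, a freeness criterion
and descent, is obtained by averaging unitriangular matrices. The embedding of
quotients comes from one inclusion of graded rings. We also recover the result
on strong envelopes, and show that every ample linearisation has an ample
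envelope which computes its stable locus exactly.
\end{abstract}

\section{Introduction}

When a reductive group acts linearly on a projective variety, Mumford's
geometric invariant theory (GIT) \cite{mfk} supplies a geometric quotient of the
stable locus and a projective completion of it. For a linear algebraic group $H$
with non-trivial unipotent radical $U$ the ring of invariants may fail to be
finitely generated, and a completion has to be found elsewhere. Doran and Kirwan
\cite{dk} dealt with the case $H=U$ by embedding $U$ in a reductive group $G$
and completing the fibre space $G\times^U X$ of the given variety $X$. A
completion $Y$ to which enough invariants extend is called a \emph{reductive
envelope}.

B\'erczi, Doran, Hawes and Kirwan \cite{bdhk} carried this programme out for
every $H$; see also the thesis \cite{haw}. Their main theorem
\cite[Theorem 4.1.14]{bdhk}, which incorporates the intrinsic theory summarised
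in \cite[Theorem 3.4.2]{bdhk}, gives in particular open inclusions
\[
X\cap Y^{\rms}\subseteq X^{\rms}\subseteq X^{\fg}\subseteq X\cap Y^{\rmss},
\qquad X^{\rms}/H\subseteq \mc V\subseteq Y\git (G\times H/U),
\]
where $X^{\rms}$ and $X^{\fg}$ are intrinsically defined stable and semistable
loci and $\mc V$ is an inner enveloping quotient. We know of no other proof in
this generality. The recent papers \cite{hhj,cm} give new proofs for
\emph{graded} unipotent radicals, under assumptions on stabilisers. That is a
separate theory, outlined without proof at the end of \cite{bdhk}, and we do not
discuss it.

Our aim is to prove both theorems in full by a more direct route. The
substantial step is to show that an open set $Z\subseteq X$ is a principal
$U$-bundle over an affine variety when $G\times^U Z$ is an affine stable chart.
In \cite[Proposition 3.3.8]{bdhk} this is done by studying the action of $G$.
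The action is proper by \cite[Corollary 2.5]{mfk}, hence scheme-theoretically
free by a lemma of Edidin and Graham \cite{eg}, hence defines a principal
$G$-bundle by \cite[Proposition 0.9]{mfk}; one then returns to $Z$ by descent.
We instead write down an equivariant map $Z\to U$. Such maps exist locally on
$G\times Z$, and unitriangular matrices form an affine space, so we may average
them, first with a partition of unity and then over $G$.

A second saving comes from embedding the quotients by the map of $\proj$'s
attached to restriction of invariants from $Y$ to $X$. No maps then have to be
glued, and the diagrams commute by functoriality. This removes from the proof
the universal property of enveloping quotients, the construction of induced
linearisations and the theorem on GIT quotients in stages
\cite[Propositions 3.1.14, 3.2.3 and Appendix A]{bdhk}. (In \cite{bdhk} these
also yield information on polarisations, which is not part of the theorem.) No
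result of \cite{bdhk} or \cite{dk} is assumed, and $X$ need not be irreducible.

Several ideas below are due to others. The definitions, the strategy of passing
to $G\times^U X$, the shrinking of a chart away from the boundary, the
comparison of coordinate rings on a single chart and the use of normality for
strong envelopes all come from \cite{dk,bdhk}. The statement of Proposition
\ref{prop:affine} is essentially \cite[Remarks 3.3.4 and 3.3.9]{bdhk}, and
related cohomological criteria are in \cite{gp} and \cite[Theorem 3.14]{ad}. That
a linear splitting suffices to trivialise a unipotent action is known from the
theory of total integrals; see \cite{cps} and \cite[\S2]{fr}. Yekutieli
\cite{yek} has a different way of averaging sections of unipotent torsors. What
we contribute is the matrix argument in the equivariant form of Lemma
\ref{lem:average}, and the shorter route to the theorem.

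Section \ref{sec:background} lists the classical facts that we use. Section
\ref{sec:intrinsic} contains the averaging lemma and the intrinsic theory. The
main theorem, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}.
Section \ref{sec:exact}, which is not needed for it, gives two cases in which
$X\cap Y^{\rms}=X^{\rms}$.

\subsection{Notation and Conventions}

The field $\kk$ is algebraically closed of characteristic zero. Varieties are
reduced and separated but may be reducible, and groups may be disconnected. For
a linearisation $M\to Z$ of an action of a group $\Gamma$ we put
$\kk[Z,M]=\bigoplus_{n\geq0}H^0(Z,M^{\otimes n})$. By a
\emph{$\Gamma$-invariant} we mean a homogeneous $f\in\kk[Z,M]^\Gamma$ of
positive degree, and $Z_f$ is its non-vanishing locus. An action is
\emph{closed} if its orbits are closed.

A \emph{good quotient} is an affine invariant surjection $p:Z\to B$ with
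$\OO_B=(p_*\OO_Z)^\Gamma$ which takes disjoint closed invariant sets to disjoint
closed sets. It is \emph{geometric} if its fibres are orbits. Both notions are
local on $B$. For $U$ unipotent, a \emph{principal $U$-bundle} is an invariant
morphism of varieties which, Zariski-locally on the base, is equivariantly
isomorphic to a projection $U\times B\to B$. This agrees with the isotrivial
notion used in \cite{bdhk}, by \cite[Proposition 14]{ser}.

\section{Background: Invariant Sections and Reductive Quotients}
\label{sec:background}

\subsection{Invariant Sections}

Each $H^0(Z,M^{\otimes n})$ is a rational $\Gamma$-module, that is, a union of
finite-dimensional representations \cite[Chapter 1, \S1]{mfk}, and
$\OO(Z_f)=\kk[Z,M]_{(f)}$ \cite[II, Lemma 5.14]{har}.

\begin{lem}\label{lem:chart}
If $f$ is a $\Gamma$-invariant then
$\OO(Z_f)^\Gamma=(\kk[Z,M]^\Gamma)_{(f)}$. The non-vanishing locus of any
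$\phi\in\OO(Z_f)^\Gamma$ equals $Z_{f'}$ for some $\Gamma$-invariant $f'$.
\end{lem}

\begin{proof}
Write $\phi=a/f^n$ and put $f'=af$. This section equals $\phi f^{n+1}$ on $Z_f$
and vanishes at all other points. It is therefore invariant, as $Z$ is reduced,
and both claims follow.
\end{proof}

An inclusion of graded rings $A\subseteq A'$ induces a map
$\proj A'\dashrightarrow\proj A$, defined on the union of the charts
$\spec A'_{(f)}$ with $f\in A$ homogeneous of positive degree. The preimage of
$\spec A_{(f)}$ is exactly $\spec A'_{(f)}$, and there the map is given by
$A_{(f)}\subseteq A'_{(f)}$. Similarly a graded subring $A\subseteq\kk[Z,M]$
induces $Z\dashrightarrow\proj A$, and the preimage of $\spec A_{(f)}$ is $Z_f$.
These constructions respect composition.

\subsection{Reductive Groups}

For $\Gamma$ reductive we use the following from
\cite[Chapter 1, \S\S1, 2 and 4]{mfk}.
\begin{enumerate}
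\item[(R1)] Every rational $\Gamma$-module has a linear projection onto its
invariants, the \emph{Reynolds operator}, which commutes with all
$\Gamma$-module maps.
\item[(R2)] If $Z$ is affine then $\OO(Z)^\Gamma$ is finitely generated, and
$Z\to\spec\OO(Z)^\Gamma$ is a good quotient, geometric if the action is closed.
Given two disjoint closed invariant subsets, some invariant function is $0$ on
the first and $1$ on the second.
\item[(R3)] Call a $\Gamma$-invariant $f$ \emph{Mumford stable} if $Z_f$ is
affine and the action on it is closed with finite stabilisers. Let $Z^{\rmss}$
be the union of the affine $Z_f$, and $Z^{\rms}$ the union of those with $f$
Mumford stable. There is a good quotient $\pi:Z^{\rmss}\to Z\git\Gamma$, and
$\pi(Z^{\rms})$ is open and is a geometric quotient of $Z^{\rms}$. If $Z$ is
projective and $M$ is ample then $Z\git\Gamma$ is projective.
\end{enumerate}
By (R2) and Lemma \ref{lem:chart}, $Z\git\Gamma$ is the union of those charts
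$\spec\OO(Z_f)^\Gamma$ of $\proj\kk[Z,M]^\Gamma$ for which $Z_f$ is affine, and
$\pi$ is the natural map.

\subsection{Fibre Spaces}

If $U$ is a closed unipotent subgroup of a linear algebraic group $G$, then
$G\to G/U$ is a principal $U$-bundle \cite{ser}. Hence for any $U$-variety $Z$
the action $u\cdot(g,z)=(gu^{-1},uz)$ makes $G\times Z$ a principal $U$-bundle
over a variety $G\times^UZ$, which is locally a product over $G/U$. We write its
points as $[g,z]$ and identify $Z$ with the closed subvariety of points $[e,z]$.

\section{Stability for Non-Reductive Groups}
\label{sec:intrinsic}

\subsection{Averaging Unitriangular Matrices}

\begin{lem}\label{lem:average}
Let a unipotent group $U$ and a reductive group $G$ have commuting actions on a
variety $P$, and suppose $P$ is a principal $U$-bundle over an affine variety
$A$. Then there is a $G$-invariant morphism $\sigma:P\to U$ with
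$\sigma(up)=u\sigma(p)$ for all $u\in U$ and $p\in P$.
\end{lem}

\begin{proof}
Embed $U$ as a closed subgroup of the group $\UU_n$ of upper unitriangular
matrices.

(\textbf{Step 1:} It suffices to map to $\UU_n$.) A proper subalgebra of a
nilpotent Lie algebra is smaller than its normaliser, so it is an ideal of
codimension one in another subalgebra. Exponentiating gives a chain
$U=U_0\subset\dots\subset U_m=\UU_n$ with $U_{j+1}=U_j\rtimes\mathbb G_a$. The
projections $U_{j+1}\to U_j$ commute with left multiplication by $U$, and so
does their composite $\UU_n\to U$. It is therefore enough to find a
$G$-invariant morphism $\tau:P\to\UU_n$ with
\begin{equation}\label{eq:equiv}
\tau(up)=u\,\tau(p)\qquad(u\in U,\ p\in P).
\end{equation}

(\textbf{Step 2:} Averaging over a cover.) Cover $A$ by finitely many principal
open sets $A_{a_i}$ over which $P$ is trivial. Trivialisations give morphisms
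$\tau_i:P_{a_i}\to U$ satisfying \eqref{eq:equiv}. For large $N$ the matrix
$a_i^N\tau_i$ extends by zero to a matrix of regular functions on $P$. Since $A$
is affine, $\sum_i b_ia_i^N=1$ for some $b_i\in\OO(A)$. Put
\[
\tau=\sum_i b_ia_i^N\tau_i .
\]
The coefficients are $U$-invariant and add up to $1$, so $\tau$ satisfies
\eqref{eq:equiv} and takes values in $\UU_n$.

(\textbf{Step 3:} Averaging over $G$.) Apply the Reynolds operator of the
$G$-module $\OO(P)$ to each entry of $\tau$. The constant entries $0$ and $1$
are unchanged, so the result is a $G$-invariant morphism to $\UU_n$. It still
satisfies \eqref{eq:equiv}, because for fixed $u$ that equation is linear in the
entries, and pullback by $u$ commutes with the Reynolds operator by (R1).
\end{proof}

\begin{propn}\label{prop:affine}
Let $U$ be a closed unipotent subgroup of a reductive group $G$ and let $Z$ be a
$U$-variety. The following are equivalent:
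\begin{enumerate}
\item $G\times^UZ$ is affine;
\item $Z$ is affine and $Z\to\spec\OO(Z)^U$ is a principal $U$-bundle;
\item $Z\cong U\times B$ equivariantly, for an affine variety $B$ with trivial
action.
\end{enumerate}
\end{propn}

\begin{proof}
If 3 holds then $G\times^UZ\cong G\times B$ and $\OO(Z)^U=\OO(B)$, which gives 1
and 2. Conversely, under either 1 or 2 the variety $Z$ is affine and has a
$U$-equivariant morphism $\sigma:Z\to U$. For 2, apply Lemma \ref{lem:average}
to $P=Z$ and the trivial reductive group. For 1, note that $Z$ is closed in
$G\times^UZ$, and apply the lemma to $P=G\times Z$ with $G$ multiplying on the
left; a $G$-invariant morphism on $G\times Z$ is a morphism on $Z$. In both
cases $z\mapsto(\sigma(z),\sigma(z)^{-1}z)$ is an equivariant isomorphism
$Z\cong U\times\sigma^{-1}(e)$, with inverse $(u,b)\mapsto ub$.
\end{proof}

\begin{eg}
Take $U=\UU_2\cong\mathbb G_a$ inside $G=\SL(2,\kk)$, with matrix entries
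$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The local
equivariant maps to $\mathbb G_a$ are $-b/a$ and $-d/c$. If $G\times^UZ$ is
affine, it carries functions $\alpha,\gamma$ with $\alpha a+\gamma c=1$, and we
may take for $\sigma$ the average over $G$ of $-(\alpha b+\gamma d)$.
\end{eg}

\subsection{The Intrinsic Quotients}

From now on $H$ is a linear algebraic group with unipotent radical $U$ and
reductive quotient $R=H/U$, and $L\to X$ is a linearisation of an $H$-variety.
Put $S=\kk[X,L]$. The inclusions $S^H\subseteq S^U\subseteq S$ induce
\[
q_U:X\dashrightarrow\proj S^U,\qquad
q_R:\proj S^U\dashrightarrow\proj S^H,\qquad q_H=q_R\circ q_U .
\]
For $N=U$ or $H$, Lemma \ref{lem:chart} identifies the chart of $\proj S^N$
defined by an $N$-invariant $f$ with $D^N_f:=\spec\OO(X_f)^N$.

\begin{defn}[{\cite[\S3]{bdhk}}]
Let $I^{\nss}$ be the set of $H$-invariants. An element $f$ belongs to
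\begin{enumerate}
\item $I^{\fg}$ if $\OO(X_f)^H$ is finitely generated;
\item $I^{\Ufg}$ if $\OO(X_f)^U$ is finitely generated;
\item $I^{\rms}$ if $X_f$ is affine, $X_f\to D^U_f$ is a principal $U$-bundle,
and the $H$-action on $X_f$ is closed with finite stabilisers.
\end{enumerate}
The unions of the $X_f$ over these four sets are written $X^{\nss}$, $X^{\fg}$,
$X^{\Ufg}$ and $X^{\rms}$. The \emph{enveloping quotient}
$X\env N\subseteq\proj S^N$ is the union of all charts $D^N_f$ of finite type.
An \emph{inner enveloping quotient} of an invariant open set $X'$ is a
quasi-compact open subscheme of $X\env N$ containing $q_N(X')$.
\end{defn}

The base of a principal bundle is a variety, and
$\OO(X_f)^H=(\OO(X_f)^U)^R$, so (R2) gives
$I^{\rms}\subseteq I^{\Ufg}\subseteq I^{\fg}\subseteq I^{\nss}$. The four loci
are nested accordingly.

\begin{propn}\label{prop:intrinsic}
Let $\mc S'\subseteq I^{\Ufg}$ be finite with
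$X^{\Ufg}=\bigcup_{f\in\mc S'}X_f$, and put
\[
\mc U=\bigcup_{f\in\mc S'}D^U_f\subseteq X\env U,\qquad
\mc U\git R=\bigcup_{f\in\mc S'}D^H_f\subseteq X\env H .
\]
\begin{enumerate}
\item Both are inner enveloping quotients of $X^{\Ufg}$, the set $\mc U$ is
$R$-invariant, and $q_R:\mc U\to\mc U\git R$ is a good quotient.
\item The subsets $q_U(X^{\rms})\subseteq\mc U$ and
$q_H(X^{\rms})\subseteq\mc U\git R$ are open. The maps
$X^{\rms}\to q_U(X^{\rms})\to q_H(X^{\rms})$ are geometric quotients by $U$ and
$R$, and their composite is a geometric quotient by $H$.
\end{enumerate}
\end{propn}

\begin{proof}
(Proof of 1.) The first claim is immediate. For $f\in I^{\Ufg}$ the rational
action of $R$ on $S^U$ fixes $f$, so it makes $D^U_f=q_R^{-1}(D^H_f)$ an affine
$R$-variety. Its good quotient is $D^H_f$ by (R2), and goodness is local on the
base.

(Proof of 2.) Let $f\in I^{\rms}$. The bundle $X_f\to D^U_f$ is a geometric
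quotient. The preimage of an $R$-orbit is an $H$-orbit, which is closed, so the
$R$-action on $D^U_f$ is closed and $D^U_f\to D^H_f$ is geometric by (R2). Each
defining property of a geometric quotient passes to the composite
$X_f\to D^H_f$. Now take the union over $f\in I^{\rms}$. The images are unions
of charts, and they lie in $\mc U$ and $\mc U\git R$ because
$X^{\rms}\subseteq X^{\Ufg}$.
\end{proof}

\subsection{Comparison with Mumford's Stability}

Fix a reductive group $G$ and a homomorphism $\rho:H\to G$ which is
\emph{$U$-faithful}, meaning that it embeds $U$ as a closed subgroup. The
reductive group $K=G\times R$ acts on $W=G\times^UX$ by
\[
(g',hU)\cdot[g,x]=[g'g\rho(h)^{-1},hx].
\]
The same formula linearises the line bundle $G\times^UL$, which we again call
$L$. The homomorphism $H\to K$, $h\mapsto(\rho(h),hU)$, is injective, and
through it these actions extend those of $H$ on $X$ and $L$.

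Sections over $W$ are $U$-invariant sections over $G\times X$, and the
$G$-invariant ones are those independent of the first variable. So restriction
to $X$ gives an $R$-equivariant identification $\kk[W,L]^G=S^U$, under which
\begin{equation}\label{eq:transfer}
\kk[W,L]^K=S^H,\qquad W_f=G\times^UX_f .
\end{equation}

\begin{propn}\label{prop:compare}
An $H$-invariant $f$ lies in $I^{\rms}$ if and only if it is Mumford stable for
the action of $K$ on $W$. Consequently $X^{\rms}=X\cap W^{\rms}$, and the
inclusion $X\subseteq W$ induces an isomorphism $X^{\rms}/H\cong W^{\rms}/K$.
\end{propn}

\begin{proof}
By Proposition \ref{prop:affine}, $W_f$ is affine exactly when $X_f$ is affine
and is a principal $U$-bundle over $D^U_f$. Every $K$-orbit in $W_f$ contains a
point $x\in X_f$. The preimage of $Kx$ under the open surjection
$G\times X_f\to W_f$ is $G\times Hx$, so $Kx$ is closed in $W_f$ exactly when
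$Hx$ is closed in $X_f$. Finally, $(g,hU)$ fixes $[e,x]$ exactly when
$g=\rho(u^{-1}h)$ and $u^{-1}hx=x$ for some $u\in U$, so
$\stab_K(x)\cong\stab_H(x)$. This proves the first assertion. Both quotients are
then the open subset $\bigcup_{f\in I^{\rms}}D^H_f$ of $\proj S^H$.
\end{proof}

Propositions \ref{prop:intrinsic} and \ref{prop:compare} together prove
\cite[Theorem 3.4.2]{bdhk}.

\section{Projective Completions from Reductive Envelopes}

\subsection{The Main Theorem}
\label{sec:main}

\begin{defn}[{\cite[\S4.1]{bdhk}}]\label{def:env}
A finite-dimensional $H$-submodule $V\subseteq H^0(X,L^{\otimes d})$, with
$d>0$, is a \emph{fully separating enveloping system} if there are finite sets
$\mc S'\subseteq\mc S\subseteq V^H$ such that
\begin{enumerate}
\item[(E1)] the unions of the $X_f$ for $f$ in $\mc S'$, $\mc S$ and $V^H$ are
$X^{\Ufg}$, $X^{\fg}$ and $X^{\nss}$ respectively;
\item[(E2)] for $f\in\mc S$ the fractions $v/f$ with $v\in V^H$ generate
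$\OO(X_f)^H$;
\item[(E3)] for $f\in\mc S'$ the fractions $v/f$ with $v\in V^U$ generate
$\OO(X_f)^U$;
\item[(E4)] each point of $X^{\rms}$ lies in some $X_f$ with $f\in\mc S$ and
$W_f$ affine.
\end{enumerate}
Let $Y$ be a projective $K$-variety containing $W$ as a dense invariant open
subset, with a linearisation $L'$ extending some $L^{\otimes r}$, $r>0$. The
pair $(Y,L')$ is a \emph{reductive envelope} if, for some such $V$,
\begin{enumerate}
\item[(E5)] each $f\in V^U$ extends to a $G$-invariant section of a power of
$L'$ with affine non-vanishing locus, and the extension is $K$-invariant when
$f\in V^H$.
\end{enumerate}
It is \emph{ample} if $L'$ is ample. Its \emph{completely stable} and
\emph{completely semistable} loci are $X^{\cs}=X\cap Y^{\rms}$ and
$X^{\css}=X\cap Y^{\rmss}$, where (semi)stability refers to $K$.
\end{defn}

Fix these data. Since $f$ and $f^r$ define the same open sets and charts, we may
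replace $L$ by $L^{\otimes r}$ and assume $r=1$. Put $T=\kk[Y,L']$. As $W$ is
dense in $Y$, restriction is injective, and by \eqref{eq:transfer} and (E5) we
may write
\begin{equation}\label{eq:rings}
V^H\subseteq T^K\subseteq S^H .
\end{equation}
We use the same letter for an element of $T^K$ and its restrictions.

\begin{propn}\label{prop:loci}
We have $X^{\css}=X^{\nss}$ and $X^{\cs}\subseteq X^{\rms}$.
\end{propn}

\begin{proof}
The inclusion $X^{\css}\subseteq X^{\nss}$ follows from \eqref{eq:rings}, and
the reverse one from (E1) and (E5). Let $x\in X\cap Y_f$ with $f\in T^K$ Mumford
stable on $Y$. Then $Kx$ and $Y_f\setminus W$ are disjoint closed invariant
subsets of the affine variety $Y_f$, so by (R2) some $\phi\in\OO(Y_f)^K$ is $1$
on the first and $0$ on the second. By Lemma \ref{lem:chart} its non-vanishing
locus is $Y_{f'}$ for some $f'\in T^K$. This is an affine invariant open subset
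of $Y_f$, and it lies in $W$, so it equals $W_{f'}$. Thus $f'$ is Mumford stable
on $W$, and $x\in X^{\rms}$ by Proposition \ref{prop:compare}.
\end{proof}

\begin{propn}\label{prop:embed}
The scheme $\mc V=\bigcup_{f\in\mc S}D^H_f$ is an inner enveloping quotient of
$X^{\fg}$. The map $\theta:\proj S^H\dashrightarrow\proj T^K$ induced by
\eqref{eq:rings} restricts to an open immersion $\mc V\hookrightarrow Y\git K$,
and $\theta\circ q_H=\pi$ on $X^{\fg}$.
\end{propn}

\begin{proof}
The first claim holds by (E1) and (E2). For $f\in\mc S$ the subalgebra
$(T^K)_{(f)}$ of $(S^H)_{(f)}$ contains the generators $v/f$ of (E2), so the two
are equal. Hence $\theta$ is an isomorphism over the chart $\spec(T^K)_{(f)}$,
whose preimage is $D^H_f$. It therefore maps $\mc V$ isomorphically onto the
union of these charts, which is open in $Y\git K$ because each $Y_f$ is affine.
Finally, $\theta\circ q_H$ and $\pi|_{X^{\fg}}$ are both induced by
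$T^K\subseteq S$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1.14]{bdhk}}]\label{thm:main}
Let $H$ be a linear algebraic group with unipotent radical $U$ and $R=H/U$, and
let $L\to X$ be a linearisation of an $H$-variety. Let $(Y,L')$ be a reductive
envelope formed from a $U$-faithful homomorphism to a reductive group $G$, put
$K=G\times R$, and let $\pi:Y^{\rmss}\to Y\git K$ be the GIT quotient.
\begin{enumerate}
\item There are an $R$-invariant inner enveloping quotient
$\mc U\subseteq X\env U$ of $X^{\Ufg}$, with good quotient
$q_R:\mc U\to\mc U\git R$, and an inner enveloping quotient
$\mc V\subseteq X\env H$ of $X^{\fg}$, which fit into a commutative diagram
\[
\begin{array}{ccccccccc}
X^{\cs}&\subseteq&X^{\rms}&\subseteq&X^{\Ufg}&\subseteq&X^{\fg}&\subseteq&
X^{\css}=X^{\nss}\\[3pt]
\big\downarrow{\scriptstyle q_H}&&\big\downarrow{\scriptstyle q_H}&&
\big\downarrow{\scriptstyle q_H}&&\big\downarrow{\scriptstyle q_H}&&
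\big\downarrow{\scriptstyle\pi}\\[5pt]
X^{\cs}/H&\subseteq&X^{\rms}/H&\subseteq&\mc U\git R&\subseteq&\mc V&
\overset{\theta}{\hookrightarrow}&Y\git K.
\end{array}
\]
The horizontal maps are open immersions, and the first two vertical maps are
geometric quotients.
\item The inclusion $X^{\cs}\subseteq Y^{\rms}$ induces an open immersion
$X^{\cs}/H\hookrightarrow Y^{\rms}/K$.
\item If the envelope is ample then $Y\git K$ is a projective completion of the
enveloped quotient $q_H(X^{\fg})$, that is, a projective variety containing an
inner enveloping quotient of $X^{\fg}$ as an open subset.
\end{enumerate}
\end{thm}

\begin{proof}
(Proof of 1.) Take $\mc U$ from Proposition \ref{prop:intrinsic}, which applies
to $\mc S'$ by (E1) and (E3), and $\mc V$ from Proposition \ref{prop:embed}.
Then $\mc U\git R\subseteq\mc V$ because $\mc S'\subseteq\mc S$. Together with
Proposition \ref{prop:loci}, these results give everything except the first
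column. But $X^{\cs}$ is an invariant open subset of $X^{\rms}$, so it is the
preimage of an open subset of $X^{\rms}/H$, which is then its geometric
quotient.

(Proof of 2.) The open immersion $\theta$ sends $X^{\cs}/H$ onto $\pi(X^{\cs})$,
which lies in the open set $\pi(Y^{\rms})=Y^{\rms}/K$.

(Proof of 3.) By (R3) the variety $Y\git K$ is projective, and $\mc V$ is open
in it.
\end{proof}

\subsection{Envelopes that Compute the Stable Locus}
\label{sec:exact}

An envelope is \emph{strong} if $V$ can be chosen so that every $f\in V^H$
vanishes on the codimension one components of $Y\setminus W$.

\begin{propn}[{\cite[Proposition 4.2.2]{bdhk}}]
For a strong envelope with $Y$ normal we have $X^{\cs}=X^{\rms}$ and
$X^{\Ufg}=X^{\fg}=X^{\css}$.
\end{propn}

\begin{proof}
For $f\in V^H$ the complement of $W_f$ in the normal affine variety $Y_f$ has
codimension at least two, so $\OO(W_f)=\OO(Y_f)$. Thus $\OO(X_f)^U=\OO(Y_f)^G$
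is finitely generated, and (E1) gives $X^{\Ufg}=X^{\nss}$. The second assertion
follows.

Given $x\in X^{\rms}$, choose $f\in V^H$ and $f_1\in I^{\rms}$ not vanishing at
$x$, and put $\phi=f_1^{\deg f}/f^{\deg f_1}\in\OO(W_f)^K=\OO(Y_f)^K$. By Lemma
\ref{lem:chart} the non-vanishing locus of $\phi$ in $Y_f$ is $Y_{f'}$ for some
$f'\in T^K$, and it is affine. Its open subset $W_{f'}=W_f\cap W_{f_1}$ is also
affine, being principal in $W_{f_1}$. Both have coordinate ring
$\OO(Y_f)_\phi$, so they coincide. Hence $Y_{f'}\subseteq W_{f_1}$, so $f'$ is
Mumford stable on $Y$ by Proposition \ref{prop:compare}, and $x\in X^{\cs}$.
\end{proof}

In particular a normal strong envelope can exist only if $X^{\Ufg}=X^{\nss}$.
The equality of stable loci, however, can always be arranged when $L$ is ample.
The next result sharpens the existence statement
\cite[Proposition 4.1.7]{bdhk}. Its proof adapts Mumford's construction of
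equivariant embeddings \cite[Chapter 1, \S3]{mfk}.

\begin{propn}
If $L$ is ample then, for every $U$-faithful homomorphism from $H$ to a
reductive group $G$, there is an ample reductive envelope with
$X^{\cs}=X^{\rms}$.
\end{propn}

\begin{proof}
Local triviality shows that $L$ is relatively ample for $W\to G/U$. Since $U$ is
unipotent, $G/U$ is quasi-affine \cite[Theorem 2.1 and Corollary 2.8]{gro}, and
a line bundle which is relatively ample over a quasi-affine variety is ample
\cite[4.6.13]{ega}. So $L$ is ample on $W$.

Choose finite subsets $\mc S^{\rms}\subseteq\mc S'\subseteq\mc S\subseteq
\mc S^{\nss}$ of $I^{\rms}$, $I^{\Ufg}$, $I^{\fg}$ and $I^{\nss}$ whose
non-vanishing loci cover the four corresponding open sets. Choose finitely many
generators of each of the algebras
\[
\OO(W_f)\ \ (f\in\mc S^{\rms}),\qquad \OO(X_f)^U\ \ (f\in\mc S'),\qquad
\OO(X_f)^H\ \ (f\in\mc S).
\]
After raising the $f$ to suitable powers, they all have the same degree $d$, the
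bundle $L^{\otimes d}$ is very ample on $W$, and each generator is $a/f$ with
$a\in H^0(W,L^{\otimes d})$. By Lemma \ref{lem:chart} we can take $a$ to be
$G$-invariant in the second case and $K$-invariant in the third.

Let $E\subseteq H^0(W,L^{\otimes d})$ be a finite-dimensional $K$-submodule
which contains every $f$ and $a$ and defines an immersion $W\to\PP(E^*)$. Let
$Y$ be the closure of the image and $L'=\OO_Y(1)$. Then $V=E^G$ satisfies
(E1)--(E5) by construction, so $(Y,L')$ is an ample envelope. For
$f\in\mc S^{\rms}$ the fractions $a/f$ generate the coordinate ring of the
affine variety $W_f$, so $W_f$ is closed in $\PP(E^*)_f$ and $Y_f=W_f$. Thus $f$
is Mumford stable on $Y$ by Proposition \ref{prop:compare}. This gives
$X^{\rms}\subseteq X^{\cs}$, and Proposition \ref{prop:loci} gives the reverse
inclusion.
\end{proof}

\end{document}
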